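# THIN ROBIN WAVEGUIDES: UNIFORM REDUCTION, FULL EXPANSIONS AND TUNNELLING

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We study the Robin Laplacian in a curved and twisted tube of thickness $\varepsilon$. Assuming only bounded curvature and twist, we prove that all eigenvalues up to any fixed level below the second transverse threshold are simple. We approximate them, uniformly in the index, by those of one explicit Sturm–Liouville operator. This contains both limit theorems of Bouchitté, Mascarenhas and Trabucho. For a single well we obtain complete expansions and settle their conjecture on the fourth term: it is false as stated, and true once the constant $17/9$ is replaced by $11/144$. For two symmetric wells we find the exact asymptotics of the exponentially small gaps.

## 1. Introduction

Following their work on Dirichlet tubes [2], Bouchitté, Mascarenhas and Trabucho [3] used Γ-convergence to analyse the problem

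$$-\Delta u=\lambda^\varepsilon u\ \text{ in }\Omega_\varepsilon,\qquad \frac{\partial u}{\partial n}+\gamma_\varepsilon u=0\ \text{ on }\partial\Omega_\varepsilon. \tag{1.1}$$

Here $\Omega_\varepsilon\subset\mathbb R^3$ is swept out by a section $\varepsilon\omega$ moving along a curve of length $L$. The coefficient $\gamma_\varepsilon$ equals $\gamma(y)/\varepsilon$ on the lateral surface and $\gamma_0(y)$, $\gamma_L(y)$ on the two ends. Let $\lambda_0<\lambda_1$ be the first two Robin eigenvalues of $\omega$, let $u_0$ be the ground state, and put $\rho_0=\frac12\int_{\partial\omega}u_0^2\,n\,d\sigma$.

Two regimes are found in [3]. If $\rho_0=0$, then for each fixed $j$ the difference $\lambda_j^\varepsilon-\lambda_0/\varepsilon^2$ tends to a Sturm–Liouville eigenvalue [3, Theorem 3.1]. If $\rho_0\ne0$, the relevant function is $\varphi=\rho_0\cdot\xi$, where $\xi$ is the curvature vector in the frame of the section. When $\varphi$ has a unique nondegenerate interior minimum, $\lambda_j^\varepsilon$ is determined up to $o(\varepsilon^{-1/2})$ [3, Theorem 4.1], and the next term of $\lambda_0^\varepsilon$ is conjectured. Throughout, we refer to the arXiv version of [3].

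We improve these results in three ways.

- Theorem 3.1 assumes nothing on $\rho_0$ or on the minima of $\varphi$. It treats about $1/\varepsilon$ eigenvalues at once, proves that they are simple, and gives explicit error bounds. Its energy range is optimal.
- Theorem 4.1 gives the fourth term of every low eigenvalue in a single well, and all further terms for smooth data.
- Theorem 5.1 gives the tunnelling gaps between two symmetric wells, with their prefactor.

For Dirichlet tubes, nodal sets and convergence rates at fixed index are studied in [5], complete expansions in [1], and norm-resolvent convergence for bounded curvature in [13]. Adiabatic expansions for smooth geometries are developed in [7], [14]. Localization in narrow strips is the subject of [6], [11]. The norm-resolvent results for thin Robin domains in [4], [12] concern special coefficients, whose sign changes from one side of the boundary to the other. Tunnelling induced by curvature was established in [9] for planar domains with a large attractive Robin parameter. To our knowledge, none of the three results above was known for (1.1).

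Our tools have the following origins. We eliminate the transverse modes by a Schur (Feshbach) complement, using the corrector of [3] and the Steklov averaging of [13]. We then show that the local energy of an eigenfunction near any section is controlled by two numbers attached to that section. This is a variational counterpart of the reduction principle of spatial dynamics [15], and it gives access to exponentially small quantities. The last step follows the classical double-well analysis [8], [10].

Section 2 fixes the notation and contains the basic estimates. Section 3 treats the general case, Section 4 a single well, and Section 5 two wells. Two elementary lemmas are placed in the Appendix.

## 2. Definitions and preliminary results

**2.1. Geometry of the domain.** Let $r\in W^{2,\infty}(0,L;\mathbb R^3)$ be a simple unit speed arc. Let $(r',N_1,N_2)$ be a Lipschitz orthonormal frame, so that

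$$r''=\xi_1N_1+\xi_2N_2,\qquad N_1'=-\xi_1r'+\tau N_2,\qquad N_2'=-\xi_2r'-\tau N_1,$$

with $\xi=(\xi_1,\xi_2)$ and $\tau$ in $L^\infty(0,L)$. These are the functions denoted by $kz_\alpha$ and $\tilde\tau$ in [3]. Let $\omega\subset\mathbb R^2$ be a bounded connected Lipschitz domain and $Q=(0,L)\times\omega$. For small $\varepsilon$, the map

$$\Psi_\varepsilon(s,y)=r(s)+\varepsilon y_1N_1(s)+\varepsilon y_2N_2(s)$$

is bi-Lipschitz from $Q$ onto its image $\Omega_\varepsilon$. The coefficients $\gamma\in L^\infty(\partial\omega)$ and $\gamma_0,\gamma_L\in L^\infty(\omega)$ are real, of arbitrary sign.

Extend $G=(\xi,\tau)$ by zero and set

$$\varpi=\varepsilon+\sup_{0<t\le\varepsilon}\|G(\cdot+t)-G\|_{L^1(\mathbb R)}.$$

Then $\varpi\to0$ as $\varepsilon\to0$, and $\varpi=O(\varepsilon)$ if $G$ has bounded variation. The average $\bar G=(\bar\xi,\bar\tau)=\varepsilon^{-1}\int_0^\varepsilon G(\cdot+t)\,dt$ satisfies

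$$\|\bar G\|_\infty+\varepsilon\|\bar G'\|_\infty\le C,\qquad \|G-\bar G\|_{L^p}^p+\|\varepsilon\bar G'\|_{L^p}^p\le C\varpi\quad(p=1,2). \tag{2.1}$$

All functions are real, $\varepsilon$ is small, and $\|\cdot\|$ is the $L^2$ norm on $(0,L)$ or $Q$. For a bilinear form $F$ we write $F[v]=F(v,v)$.

**2.2. Variational formulation on a fixed domain.** We normalize $u_0>0$ in $L^2(\omega)$ and put

$$\beta=1-\varepsilon\,\xi(s)\cdot y,\qquad y^\perp=(y_2,-y_1),\qquad D=y^\perp\cdot\nabla_y,\qquad \mathcal Dv=v'+\tau Dv,$$

$$a_\beta(u,\phi)=\int_\omega\beta\,(\nabla u\cdot\nabla\phi-\lambda_0u\phi)+\int_{\partial\omega}\beta\gamma u\phi .$$

We write $a$ for this form when $\beta=1$. The volume element is $\varepsilon^2\beta$, the lateral area element is $\varepsilon(\beta^2+\varepsilon^2\tau^2(y^\perp\cdot n)^2)^{1/2}$, and $|\nabla u|^2=\beta^{-2}|\mathcal Dv|^2+\varepsilon^{-2}|\nabla_yv|^2$ for $v=u\circ\Psi_\varepsilon$; see [3, §2.2].

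Let $A_\varepsilon$ be the operator of (1.1), transported to $L^2(Q,\beta)$. Its eigenvalues are $\lambda_j^\varepsilon=\lambda_0/\varepsilon^2+\Lambda_j$, $j\ge0$. The form of $A_\varepsilon-\lambda_0/\varepsilon^2-\mu$ on $H^1(Q)$ is exactly

$$F_\mu[v]=\int_Q\frac{|\mathcal Dv|^2}{\beta}+\frac1{\varepsilon^2}\int_0^La_\beta[v]\,ds-\mu\int_Q\beta v^2+\int_0^L\!\!\int_{\partial\omega}g_\varepsilon v^2+\sum_{s=0,L}\int_\omega\gamma_s\,v(s,\cdot)^2,$$

where

$$g_\varepsilon=\gamma\varepsilon^{-2}\Big(\sqrt{\beta^2+\varepsilon^2\tau^2(y^\perp\cdot n)^2}-\beta\Big)=\tfrac12\gamma\tau^2(y^\perp\cdot n)^2+O(\varepsilon).$$

We compare it with

$$F^0_\mu[v]=\|v'\|^2+\varepsilon^{-2}\int_0^La[v]\,ds-\mu\|v\|^2.$$

Every $v\in H^1(Q)$ can be written uniquely as $v=w(s)u_0(y)+z$, with $w\in H^1(0,L)$ and $z$ in

$$Z=\Big\{z\in H^1(Q):\int_\omega z(s,\cdot)u_0=0\text{ for all }s\Big\}.$$

This decomposition is $F_\mu^0$-orthogonal. Define the energy density $e_v\geq 0$ by

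$$e_v(s)^2=\|v'(s,\cdot)\|^2_{L^2(\omega)}+\varepsilon^{-2}\|v(s,\cdot)\|_{H^1(\omega)}^2.$$

The one-dimensional trace inequality gives

$$\sup_s\|v(s,\cdot)\|^2_{L^2(\omega)}\le C\varepsilon\|e_v\|^2. \tag{2.2}$$

Put $\varphi=\rho_0\cdot\xi$ and $m=\operatorname{ess\,inf}\varphi$. Fix $0<\delta<\lambda_1-\lambda_0$ and let

$$I_\varepsilon=\big[(m-1)/\varepsilon,\ (\lambda_1-\lambda_0-\delta)/\varepsilon^2\big].$$

The constants below may depend on $\delta$, but not on $\varepsilon$ or on $\mu\in I_\varepsilon$.

**Lemma 2.1.** *There is $c_*\in(0,1]$ such that, for $\mu\in I_\varepsilon$, $z\in Z$ and almost every $s$,*

$$\int_\omega(|z'|^2-\mu z^2)\,dy+\varepsilon^{-2}a[z]\ge c_*e_z(s)^2. \tag{2.3}$$

*If $\Theta(s)=e^{-\eta|s-s_*|/\varepsilon}$ with $0\le\eta\le1$ and $s_*\in[0,L]$, then*

$$|(F_\mu-F_\mu^0)(v,\Theta^2\tilde v)|\le C\varepsilon\|\Theta e_v\|\,\|\Theta e_{\tilde v}\|\qquad(v,\tilde v\in H^1(Q)). \tag{2.4}$$

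*In particular, $F_\mu[z]\ge\frac12c_*\|e_z\|^2$ on $Z$.*

*Proof.* On the orthogonal complement of $u_0$ we have $a[z]\ge(\lambda_1-\lambda_0)\int_\omega z^2$. Hence $a[z]-\varepsilon^2\mu\int_\omega z^2\ge\frac{\delta}{\lambda_1-\lambda_0}a[z]\ge c\|z\|^2_{H^1(\omega)}$, which gives (2.3).

For (2.4), use $\beta=1+O(\varepsilon)$, $\varepsilon^2|\mu|\le C$ and $\|v(s,\cdot)\|_{H^1(\omega)}\le\varepsilon e_v(s)$. The contribution of each section is then at most $C\varepsilon\Theta^2e_ve_{\tilde v}$. The end terms are bounded by applying (2.2) to $\Theta v$ and $\Theta\tilde v$. The last assertion follows by taking $\eta=0$. □

**2.3. The corrector in the cross section.** Since $a(u_0,\beta\phi)=0$, we have

$$a_\beta(u_0,\phi)=\varepsilon\int_\omega\phi\;\xi\cdot\nabla u_0\quad(\phi\in H^1(\omega)),\qquad\text{and so}\qquad a_\beta[u_0]=\varepsilon\varphi. \tag{2.5}$$

For $\xi\in\mathbb R^2$, let $\chi_\xi\in H^1(\omega)$ be orthogonal to $u_0$ and solve

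$$a(\chi_\xi,\phi)=-\int_\omega\phi\;\xi\cdot\nabla u_0\qquad\text{for all }\phi\perp u_0. \tag{2.6}$$

It depends linearly on $\xi$. Put $y_0=\int_\omega yu_0^2$ and

$$\tfrac12M_0\xi\cdot\xi=(\rho_0\cdot\xi)(y_0\cdot\xi)-a[\chi_\xi],$$

$$C_1=\int_\omega|Du_0|^2+\frac12\int_{\partial\omega}\gamma u_0^2(y^\perp\cdot n)^2,\qquad C_2=\int_\omega u_0Du_0,\qquad\tilde\gamma_s=\int_\omega\gamma_su_0^2\quad(s=0,L).$$

These are the quantities of [3, (2.27), (3.4), (3.6)].

## 3. The general case

Let $b(s)=\int_\omega\beta u_0^2=1-\varepsilon\,\xi\cdot y_0$ and $\|w\|_b^2=\int_0^Lbw^2$. The map $Jw=wu_0$ is an isometry from $L^2((0,L),b)$ into $L^2(Q,\beta)$. Let $H_\varepsilon$ be the operator in $L^2((0,L),b)$ associated with the following form on $H^1(0,L)$:

$$E_\varepsilon[w]=\int_0^L\Big(\frac{|w'|^2}b+2C_2\tau ww'+b\Big(\frac\varphi\varepsilon+\frac12M_0\xi\cdot\xi+C_1\tau^2\Big)w^2\Big)ds+\tilde\gamma_0w(0)^2+\tilde\gamma_Lw(L)^2 .$$

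Denote its eigenvalues by $\mu_0^\varepsilon<\mu_1^\varepsilon<\cdots$ and its normalized eigenfunctions by $w_j$. Put

$$\kappa(\mu)=(1+|\mu-m/\varepsilon|)^{1/2},\qquad\kappa_j=\kappa(\mu_j^\varepsilon),\qquad d_j=\min_{i\ne j}|\mu_i^\varepsilon-\mu_j^\varepsilon|.$$

**Theorem 3.1.** *There are $C,\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$ and every $j$ with $\lambda_j^\varepsilon\le(\lambda_1-\delta)/\varepsilon^2$:*

*i) the eigenvalue $\lambda_j^\varepsilon$ is simple;*

*ii) $\big|\lambda_j^\varepsilon-\lambda_0/\varepsilon^2-\mu_j^\varepsilon\big|\le C\varpi\kappa_j$;*

*iii) with a suitable sign, the normalized eigenfunction $v_j$ of $A_\varepsilon$ satisfies $\|v_j-w_ju_0\|\le C\varpi(1+\kappa_j/d_j)$.*

*If $0<\pi\vartheta<L\sqrt{\lambda_1-\lambda_0-\delta}$, then for small $\varepsilon$ this applies to all $j\le\vartheta/\varepsilon$. Moreover, for a large fixed $K$ and $\mu=m/\varepsilon-K$,*

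$$\big\|(A_\varepsilon-\lambda_0/\varepsilon^2-\mu)^{-1}-J(H_\varepsilon-\mu)^{-1}J^*\big\|\le C\varpi. \tag{3.1}$$

**Remark 3.2.** (a) If $\rho_0=0$, min-max gives $\kappa_j\le C(j+1)$. Also, $E_\varepsilon$ is then an $O(\varepsilon)$ perturbation of the limit form [3, (3.11)]. We thus recover [3, Theorem 3.1] without differentiability of $\tau$, and with rate $\varpi$. For data of bounded variation, the error in ii) is $O(\varepsilon(j+1))$ uniformly in $j$. For such data and arbitrary $\rho_0$, it is $O(\sqrt\varepsilon+\varepsilon j)$.

(b) One cannot take $\delta=0$. In a straight untwisted tube with $\gamma_0=\gamma_L=0$, the eigenvalue $\lambda_1/\varepsilon^2$ is multiple whenever $L\sqrt{\lambda_1-\lambda_0}/(\pi\varepsilon)$ is an integer.

(c) The rate $\varepsilon$ cannot be improved. Take a straight untwisted tube with $\gamma_L=0$ and $\gamma_0$ nonconstant, and choose $\phi\in H^1(\omega)$ with $\phi\perp u_0$ and $\int_\omega\gamma_0u_0\phi=1$. For small fixed $c>0$, the test function $w_0u_0-c\varepsilon w_0(0)e^{-s/\varepsilon}\phi$ gives $\Lambda_0\le\mu_0^\varepsilon-c'\varepsilon$ with $c'>0$.

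(d) A Dirichlet condition may be imposed on $(0,L)\times\Gamma$ for any measurable $\Gamma\subset\partial\omega$. In all the proofs, one replaces $H^1(\omega)$ by the subspace of functions vanishing on $\Gamma$.

The theorem rests on two propositions. For $\mu\in I_\varepsilon$, Lemma 2.1 shows that

$$S_\mu[w]=\min_{z\in Z}F_\mu[wu_0+z]$$

is attained at a unique $z=\Xi_\mu w$, which is linear in $w$. It also gives

$$F_\mu[wu_0+\Xi_\mu w+z]=S_\mu[w]+F_\mu[z]\quad(z\in Z),\qquad\|e_{\Xi_\mu w}\|\le C(\|w\|+\varepsilon\|w'\|). \tag{3.2}$$

With $\kappa=\kappa(\mu)$, we write

$$B_\mu[w]=E_\varepsilon[w]-\mu\|w\|_b^2,\qquad\|w\|_\kappa^2=\kappa\|w\|^2+\kappa^{-1}\|w'\|^2.$$

**Proposition 3.3.** *For $\mu\in I_\varepsilon$ and $w,\phi\in H^1(0,L)$,*

$$|S_\mu(w,\phi)-B_\mu(w,\phi)|\le C\varpi\|w\|_\kappa\|\phi\|_\kappa.$$

*Proof.* By polarization we may take $\phi=w$. Let $\mathcal N=\varpi\|w\|_\kappa^2$. Since $1\le\kappa\le C/\varepsilon$ and $\varepsilon^2|\mu|\le C\varepsilon\kappa$,

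$$\varpi\|w\|_\infty^2+\varepsilon\|w\|\|w'\|+\varepsilon^2\|w'\|^2+\varepsilon^2|\mu|\|w\|^2\le C\mathcal N. \tag{3.3}$$

We use the approximate minimizer $z_w=\varepsilon w\chi_{\bar\xi}\in Z$. By (2.1) and (3.3),

$$\|e_{z_w}\|\le C(\|w\|+\varepsilon\|w'\|),\qquad\|z_w'\|^2\le C\mathcal N. \tag{3.4}$$

**Step 1.** *(The ground mode.)* We have $\int_\omega\beta^{-1}u_0^2=b^{-1}+O(\varepsilon^2)$ and

$$b\Big(\frac\varphi\varepsilon+\frac12M_0\xi\cdot\xi\Big)=\frac\varphi\varepsilon-a[\chi_\xi]+O(\varepsilon).$$

Together with (2.5), these give

$$F_\mu[wu_0]=B_\mu[w]+\int_0^La[\chi_\xi]w^2+O(\mathcal N). \tag{3.5}$$

**Step 2.** *(The coupling.)* Let $z\in Z$. Both $z$ and $z'$ are orthogonal to $u_0$ in almost every section. Hence (2.5) and (2.6) yield

$$\begin{aligned}F_\mu(wu_0,z)={}&-\frac1\varepsilon\int_0^Lw\,a(\chi_\xi,z)+\int_Q\tau w\,Du_0\,z'+\sum_{s=0,L}w(s)\int_\omega\gamma_su_0z(s,\cdot)\\&+O\Big(\big(\varepsilon\|w'\|+(\varepsilon+\varepsilon^2|\mu|)\|w\|\big)\|e_z\|\Big).\end{aligned} \tag{3.6}$$

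In the second term, write $\tau=(\tau-\bar\tau)+\bar\tau$ and integrate the part containing $\bar\tau$ by parts in $s$. By (2.1), (2.2) and $\|z\|\le\varepsilon\|e_z\|$, the second and third terms are at most $C(\sqrt\varpi\|w\|_\infty+\varepsilon\|w'\|)\|e_z\|$.

On the other hand, (2.4), (3.3) and (3.4) give

$$F_\mu(z_w,z)=\frac1\varepsilon\int_0^Lw\,a(\chi_{\bar\xi},z)+O(\sqrt{\mathcal N}\|e_z\|).$$

Adding, and using $\|\xi-\bar\xi\|^2\le C\varpi$, we find $|F_\mu(wu_0+z_w,z)|\le C\sqrt{\mathcal N}\|e_z\|$. Coercivity on $Z$ then implies

$$S_\mu[w]=F_\mu[wu_0+z_w]+O(\mathcal N). \tag{3.7}$$

**Step 3.** *(The energy of the corrector.)* Take $z=z_w$ in (3.6).

- The first term equals $-\int a[\chi_\xi]w^2+O(\|\xi-\bar\xi\|_{L^1}\|w\|_\infty^2)$.
- The second is $O(\varepsilon\|w\|\|w'\|+\varepsilon\|\bar\xi'\|_{L^1}\|w\|_\infty^2)$.
- The third is $O(\varepsilon\|w\|_\infty^2)$.
- The remainder is $O(\mathcal N)$, by (3.3) and (3.4).

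Thus $F_\mu(wu_0,z_w)=-\int a[\chi_\xi]w^2+O(\mathcal N)$. Similarly, (2.4) and (3.4) give $F_\mu[z_w]=\int a[\chi_\xi]w^2+O(\mathcal N)$. Inserting these two relations and (3.5) into (3.7) finishes the proof. □

For an eigenfunction $v=wu_0+z$ we introduce the flux $P$ and the vector $X$:

$$P(s)=\int_\omega\beta^{-1}\,\mathcal Dv\;u_0\,dy,\qquad X=(w/\varepsilon,\ P).$$

**Proposition 3.4.** *Let $\mu\in I_\varepsilon$ and $F_\mu(v,\cdot)=0$. Then $P\in H^1(0,L)$, $P(0)=\int_\omega\gamma_0v(0,\cdot)u_0$, and*

$$P'=\tau\int_\omega\frac{\mathcal Dv\,Du_0}\beta+\frac1\varepsilon\int_\omega v\;\xi\cdot\nabla u_0-\mu\int_\omega\beta vu_0+\int_{\partial\omega}g_\varepsilon vu_0. \tag{3.8}$$

*Moreover, for every $s_*\in[0,L]$ and $\Theta=e^{-\eta|s-s_*|/\varepsilon}$ with $\eta=c_*/2$,*

$$\|\Theta e_v\|+\varepsilon^{-1}\|\Theta e_z\|\le C\sqrt\varepsilon\,|X(s_*)|. \tag{3.9}$$

*Proof.* The first assertions follow from (2.5) by testing with $\phi(s)u_0$, for $\phi\in H^1(0,L)$.

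Next, test with $\Theta^2z\in Z$. By (2.3) and $|\Theta'|\le\eta\Theta/\varepsilon$,

$$F_\mu^0(v,\Theta^2z)=F_\mu^0(z,\Theta^2z)\ge(c_*-\eta)\|\Theta e_z\|^2.$$

Hence (2.4) gives

$$\|\Theta e_z\|\le C\varepsilon\|\Theta e_v\|. \tag{3.10}$$

The definition of $P$ and (3.8) show that $w'=P+O(\varepsilon e_v)$ and $P'=-\mu w+O(e_v)$. In other words,

$$\varepsilon X'=\mathsf MX+O(\varepsilon e_v),\qquad\mathsf M=\begin{pmatrix}0&1\\-\varepsilon^2\mu&0\end{pmatrix}.$$

Since $-C\varepsilon\le\varepsilon^2\mu\le C$, we have $|e^{x\mathsf M}|\le Ce^{\eta|x|/2}$ for all real $x$. Duhamel's formula from $s_*$ yields

$$\Theta(s)|X(s)|\le Ce^{-\eta|s-s_*|/2\varepsilon}|X(s_*)|+C\int_0^Le^{-\eta|s-s'|/2\varepsilon}\,\Theta(s')e_v(s')\,ds'.$$

By Young's inequality, $\|\Theta X\|\le C\sqrt\varepsilon|X(s_*)|+C\varepsilon\|\Theta e_v\|$. Finally,

$$e_v\le e_z+C(|w'|+|w|/\varepsilon)\le e_z+C|X|+C\varepsilon e_v.$$

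Combine this with the preceding bound and (3.10). Absorbing the terms $C\varepsilon\|\Theta e_v\|$ gives (3.9). □

**Proof of Theorem 3.1.** The definition of $E_\varepsilon$ gives

$$E_\varepsilon[w]-\frac m\varepsilon\|w\|_b^2\ge\frac12\|w'\|^2+\frac1\varepsilon\int_0^Lb(\varphi-m)w^2-C\|w\|_b^2. \tag{3.11}$$

Consequently,

$$\|w\|_\kappa^2\le2\kappa^{-1}B_\mu[w]+C\kappa\|w\|_b^2. \tag{3.12}$$

By Proposition 3.3 there is therefore a constant $C_*$ such that, for $\mu\in I_\varepsilon$,

$$S_\mu[w]\le0\ \Rightarrow\ B_\mu[w]\le C_*\varpi\kappa\|w\|_b^2,\qquad B_\mu[w]<-C_*\varpi\kappa\|w\|_b^2\ \Rightarrow\ S_\mu[w]<0. \tag{3.13}$$

**Step 1.** *(The range.)* At $\mu=(m-1)/\varepsilon$ we have $\kappa=O(\varepsilon^{-1/2})$ and $B_\mu[w]\ge(\varepsilon^{-1}-C)\|w\|_b^2$. Hence $S_\mu$ and $F_\mu$ are positive definite, and $\Lambda_0>(m-1)/\varepsilon$. So $\Lambda_j\in I_\varepsilon$ for the eigenvalues considered in the theorem.

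Now let $w\neq0$ be a combination of the functions $\cos(i\pi s/L)$ with $0\le i\le\vartheta/\varepsilon$. By (2.4),

$$F_\mu[wu_0]\le\big(\pi^2\vartheta^2L^{-2}\varepsilon^{-2}-\mu+C\varepsilon^{-1}\big)\|w\|^2.$$

This is negative at the right endpoint of $I_\varepsilon$, which proves the assertion about $\vartheta$.

**Step 2.** *(Simplicity.)* Apply (2.2) to $\Theta v$ and use (3.9) with $s_*=0$. This gives $|P(0)|\le C\varepsilon|X(0)|$, hence $|P(0)|\le C|w(0)|$. If $w(0)=0$, then $X(0)=0$, and $v=0$ by (3.9). The linear functional $v\mapsto w(0)$ is thus injective on the eigenspace, which proves i).

**Step 3.** *(Eigenvalues.)* Let $\mu=\Lambda_j$. The form $F_\mu$ is nonpositive on a space of dimension $j+1$. On this space the map $v\mapsto w$ is injective, because $F_\mu$ is positive definite on $Z$, and $S_\mu\le0$ on its image. By (3.13) and min-max, $\mu_j^\varepsilon\le\mu+C_*\varpi\kappa$.

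Suppose that $\mu_j^\varepsilon<\mu-C_*\varpi\kappa$. Then $S_\mu$ is negative definite on the span of $w_0,\dots,w_j$. By (3.2), $F_\mu$ is negative definite on a space of dimension $j+1$, contradicting $\mu=\Lambda_j$.

Thus $|\Lambda_j-\mu_j^\varepsilon|\le C_*\varpi\kappa$. This also shows that $\kappa$ and $\kappa_j$ are comparable, and ii) follows.

**Step 4.** *(Eigenfunctions.)* Write $v_j=wu_0+z$ and keep $\mu=\Lambda_j$. Then $z=\Xi_\mu w$ and $S_\mu(w,\cdot)=0$. From (3.12), (3.13), (3.2) and Proposition 3.3 we obtain

$$\|w\|_\kappa^2\le C\kappa,\qquad\|z\|\le C\varepsilon,\qquad\|w\|_b=1+O(\varepsilon),\qquad|B_\mu(w,\phi)|\le C\varpi\sqrt\kappa\,\|\phi\|_\kappa. \tag{3.14}$$

We may assume that $d_j\ge2|\mu-\mu_j^\varepsilon|$, since otherwise iii) is trivial by ii). Expand $w=\sum c_iw_i$ and set

$$\phi=\sum_{i\ne j}\operatorname{sgn}(\mu_i^\varepsilon-\mu)c_iw_i,\qquad\Sigma=B_\mu(w,\phi)=\sum_{i\ne j}|\mu_i^\varepsilon-\mu|c_i^2.$$

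Since $B_\mu[\phi]\le\Sigma$, (3.12) and (3.14) give $\Sigma\le C\varpi(\sqrt\Sigma+\kappa\|\phi\|_b)$. Also $\Sigma\ge\frac12d_j\|\phi\|_b^2$. Therefore

$$\|w-c_jw_j\|_b=\|\phi\|_b\le C\varpi(d_j^{-1/2}+\kappa/d_j)\le C\varpi(1+\kappa_j/d_j),$$

which proves iii).

**Step 5.** *(Resolvents.)* For $\mu=m/\varepsilon-K$, the number $\kappa$ is bounded and $B_\mu[w]\ge\frac12\|w\|_{H^1}^2$. Hence $S_\mu[w]=(1+O(\varpi))B_\mu[w]$. At $f\in L^2(Q,\beta)$, the quadratic forms of the two operators in (3.1) are

$$\max_v\big(2(f,v)_\beta-F_\mu[v]\big)\qquad\text{and}\qquad\max_w\big(2(f,Jw)_\beta-B_\mu[w]\big).$$

Decompose $v$ as in (3.2). Then

$$2(f,z)_\beta-F_\mu[z]\le C\varepsilon^2\|f\|^2,\qquad|(f,\Xi_\mu w)_\beta|\le C\varepsilon\|f\|\|w\|_{H^1}.$$

Both maximizers satisfy $\|w\|_{H^1}\le C\|f\|$, so the two maxima differ by at most $C\varpi\|f\|^2$. Since the operators are self-adjoint, (3.1) follows. □

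## 4. A single well and the fourth term

From now on $j$ is fixed, and constants may depend on it. We write $h=\sqrt\varepsilon$ and $V=\varphi-m$. At a nondegenerate minimum point $s_0$ of $\varphi$, put $\nu=\sqrt{\varphi''(s_0)/2}$. Let $\psi_j$ be the normalized eigenfunction of $K_0=-\partial_t^2+\nu^2t^2$ with eigenvalue $(2j+1)\nu$, chosen positive for large $t$. When $\tau\in C^1$, set

$$q=\tfrac12M_0\xi\cdot\xi+C_1\tau^2-C_2\tau'.$$

**Theorem 4.1.** *Let $\xi,\tau\in C^1([0,L])$ and $\varphi\in C^4([0,L])$. Suppose that $\varphi$ attains its minimum only at $s_0\in(0,L)$ and that $\varphi''(s_0)>0$. Then*

$$\lambda_j^\varepsilon=\frac{\lambda_0}{\varepsilon^2}+\frac m\varepsilon+\frac{(2j+1)\nu}{\sqrt\varepsilon}+\theta_j+o(1), \tag{4.1}$$

*where*

$$\theta_j=q(s_0)+\frac{2j^2+2j+1}{16}\,\frac{\varphi^{(4)}(s_0)}{\varphi''(s_0)}-\frac{30j^2+30j+11}{144}\left(\frac{\varphi'''(s_0)}{\varphi''(s_0)}\right)^2.$$

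*With $v_j$ extended by zero, $\varepsilon^{1/8}v_j(s_0+\varepsilon^{1/4}t,y)=\pm\psi_j(t)u_0(y)+O(\varepsilon^{1/4})$ in $L^2(\mathbb R\times\omega)$.*

*If $\xi$ and $\tau$ are $C^\infty$ near $s_0$, the remainder in (4.1) has a complete asymptotic expansion $\sum_{k\ge1}\theta_{j,k}\,\varepsilon^{k/2}$.*

**Remark 4.2.** The conjecture in [3, §4] is (4.1) for $j=0$, with $17/9$ in place of $11/144$. The corresponding upper bound is stated in [3, Proposition 4.2]. By Theorem 4.1, both statements fail whenever $\varphi'''(s_0)\ne0$, and both hold after this correction. The discrepancy arises in the Hermite expansion of $t^3\psi_0$, which should read $(2\nu)^{3/2}t^3\psi_0=3\psi_1+\sqrt6\,\psi_3$.

For an explicit counterexample, take $\omega=(0,1)^2$, with $\gamma=1$ on the side $y_1=1$ and $\gamma=0$ elsewhere. Then $u_0$ is a multiple of $\cos(\sqrt{\lambda_0}\,y_1)$, so $\rho_0$ is a negative multiple of $(1,0)$. Now take a short planar arc with $\tau=0$ and $\xi=(k,0)$, where $k>0$ is smooth and has a unique nondegenerate interior maximum at which $k'''\ne0$.

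We begin with the harmonic approximation, in a form that also covers several wells. For one well it contains [3, Theorem 4.1].

**Lemma 4.3.** *Let $\varphi\in C^2([0,L])$ attain its minimum at exactly $k$ points, all interior and all with $\varphi''=2\nu^2>0$. Put $i=\lfloor j/k\rfloor$. Then $h(\mu_j^\varepsilon-m/\varepsilon)$ and $h(\Lambda_j-m/\varepsilon)$ tend to $(2i+1)\nu$. The error is $O(h^{1/5})$ if $\varphi\in C^3$.*

*Write $v_j=wu_0+z$. Let $I\subset[0,L]$ be a closed interval containing exactly one minimum point $s_0$, in its interior. As $h\to0$, the functions $h^{1/4}(\mathbf 1_Iw)(s_0+\sqrt h\,t)$ are relatively compact, both in $L^2(\mathbb R)$ and for locally uniform convergence. Every limit is a multiple of $\psi_i$.*

*Proof.* Using $2\|w\|\|w'\|\le h^{1/2}\|w'\|^2+h^{-1/2}\|w\|^2$, we obtain

$$E_\varepsilon[w]-\frac m\varepsilon\|w\|_b^2=(1+O(h^{1/2}))\int_0^L\big(|w'|^2+h^{-2}Vw^2\big)+O(h^{-1/2})\|w\|^2.$$

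Min-max and Lemma 6.1 give the assertion on $\mu_j^\varepsilon$. In particular $\kappa_j\le Ch^{-1/2}$, and Theorem 3.1 gives the assertion on $\Lambda_j$.

By (3.11) and (3.13), $\|w'\|^2+h^{-2}\int Vw^2\le C/h$. After rescaling, this bounds the $L^2$ norms of the derivative and of the product with $t$, which gives compactness. Finally, use the last estimate of (3.14) with $\phi(s)=h^{-1/4}f((s-s_0)/\sqrt h)$, where $f\in C_c^\infty(\mathbb R)$, and multiply by $h$. It shows that every limit $\hat w$ solves $K_0\hat w=(2i+1)\nu\hat w$. □

**Proof of Theorem 4.1.** Put $\hbar=\varepsilon^{1/4}$ and $s=s_0+\hbar t$. Let $\mathcal P$ be the space of polynomials multiplied by $e^{-\nu t^2/2}$, that is, the linear span of the $\psi_i$.

**Step 1.** *(Four terms.)* On smooth functions compactly supported in $(0,L)$,

$$H_\varepsilon=-b^{-1}\partial_s\,b^{-1}\partial_s+\varphi/\varepsilon+q+O(\varepsilon).$$

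Consider an element of $\mathcal P$ multiplied by a fixed cutoff in $s$ equal to one near $s_0$. On such a function, Taylor's formula gives, in $L^2(dt)$,

$$\hbar^2(H_\varepsilon-m/\varepsilon)=K_0+\hbar K_1+\hbar^2K_2+o(\hbar^2),$$

$$K_1=\frac{\varphi'''(s_0)}6\,t^3,\qquad K_2=\frac{\varphi^{(4)}(s_0)}{24}\,t^4+q(s_0).$$

By parity, $(K_1\psi_j,\psi_j)=0$. We can therefore solve successively, in $\mathcal P$ and orthogonally to $\psi_j$,

$$(K_0-(2j+1)\nu)f_1=-K_1\psi_j,\qquad(K_0-(2j+1)\nu)f_2=(\theta-K_2)\psi_j-K_1f_1,$$

provided that

$$\theta=(K_2\psi_j,\psi_j)-\sum_{i\ne j}\frac{(K_1\psi_j,\psi_i)^2}{2\nu(i-j)}.$$

The recurrence $\sqrt{2\nu}\,t\psi_j=\sqrt{j+1}\,\psi_{j+1}+\sqrt j\,\psi_{j-1}$ gives $(t^4\psi_j,\psi_j)=3(2j^2+2j+1)/(4\nu^2)$ and

$$\begin{aligned}(2\nu)^{3/2}t^3\psi_j={}&\sqrt{(j+1)(j+2)(j+3)}\,\psi_{j+3}+3(j+1)^{3/2}\psi_{j+1}\\&+3j^{3/2}\psi_{j-1}+\sqrt{j(j-1)(j-2)}\,\psi_{j-3}.\end{aligned}$$

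The sum over $i\neq j$ therefore equals $\frac{\varphi'''(s_0)^2}{36}\cdot\frac{30j^2+30j+11}{16\nu^4}$. Since $2\nu^2=\varphi''(s_0)$, we get $\theta=\theta_j$.

After cutoff, $\psi_j+\hbar f_1+\hbar^2f_2$ is a quasimode of $H_\varepsilon$ with error $o(1)$ at the energy $m/\varepsilon+(2j+1)\nu/h+\theta_j$. By Lemma 4.3, the only eigenvalue within distance $\nu/h$ of this energy is $\mu_j^\varepsilon$. The spectral theorem gives the expansion of $\mu_j^\varepsilon$. It also shows that the rescaled $w_j$ is $\pm\psi_j+O(\hbar)$. Since $\varpi\kappa_j=O(\varepsilon^{3/4})$ and $\kappa_j/d_j\to0$, Theorem 3.1 yields the first two assertions.

**Step 2.** *(All orders.)* We now work directly with $F_\mu$, taking formally

$$\mu=m/\varepsilon+\hbar^{-2}\sum_{k\ge0}c_k\hbar^k.$$

Near $s_0$, the form $\varepsilon^2F_\mu$ defines a differential operator $\mathcal L$ in $t$. Its coefficients are bounded operators from $H^1(\omega)$ to the dual space. Expand them in powers of $\hbar$; the coefficients of this expansion are polynomials in $t$.

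With respect to the splitting $H^1(\omega)=\mathbb Ru_0\oplus u_0^\perp$, (2.5) gives

$$\mathcal L_{00}=\hbar^6(K_0-c_0)+O(\hbar^7),\qquad\mathcal L_{0\perp},\ \mathcal L_{\perp0}=O(\hbar^4),\qquad\mathcal L_{\perp\perp}=a+O(\hbar^4).$$

Since $a$ is coercive on $u_0^\perp$, the last block is invertible as a formal series. The number $c_k$ first enters $\mathcal L$ at order $\hbar^{6+k}$. Consequently

$$\mathcal L_{00}-\mathcal L_{0\perp}\mathcal L_{\perp\perp}^{-1}\mathcal L_{\perp0}=\hbar^6\sum_{k\ge0}\hbar^k(\tilde K_k-c_k),$$

where $\tilde K_0=K_0$, and each $\tilde K_k$ preserves $\mathcal P$ and depends only on $c_0,\dots,c_{k-1}$.

Start from $c_0=(2j+1)\nu$ and $f_0=\psi_j$. The Fredholm alternative determines unique numbers $c_k$ and functions $f_k\in\mathcal P$, with $f_k\perp\psi_j$ for $k\geq 1$, such that $f=\sum\hbar^kf_k$ is annihilated by this series. Then $v=fu_0-\mathcal L_{\perp\perp}^{-1}\mathcal L_{\perp0}f$ solves $\mathcal Lv=0$ formally.

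The substitution $(t,\hbar,c_k)\mapsto(-t,-\hbar,(-1)^kc_k)$ leaves $\mathcal L$ unchanged. By uniqueness, $c_k=0$ for odd $k$.

Truncate the series for $v$ and $\sum c_k\hbar^k$ at order $N$, cut off in $s$, and normalize in $L^2(Q,\beta)$. Call the results $v^N$ and $\mu^N$. Taylor's formula and the Gaussian decay give

$$|F_{\mu^N}(v^N,\tilde v)|\le C_N\hbar^{N-7}\|\tilde v\|_{H^1(Q)}.$$

By (2.4), $\|\tilde v\|^2_{H^1(Q)}\le C(F_0[\tilde v]+C\varepsilon^{-2}\|\tilde v\|^2)$. For large $N$, Lemma 6.2 therefore gives some $\Lambda_i$ within $C_N\hbar^{N-11}$ of $\mu^N$, and Lemma 4.3 forces $i=j$. Since $N$ is arbitrary, the expansion follows. □

## 5. Two wells and tunnelling

We now consider a mirror symmetric tube:

$$\xi(L-s)=\xi(s),\qquad\tau(L-s)=-\tau(s),\qquad\gamma_0=\gamma_L. \tag{5.1}$$

We assume that $\tau$ is Lipschitz and that $\varphi\in C^3([0,L])$ attains its minimum exactly at $s_0\in(0,L/2)$ and $L-s_0$, with $\varphi''(s_0)=2\nu^2>0$. Put $s_1=L/2$ and

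$$\mathcal S=\int_{s_0}^{L-s_0}\sqrt V\,ds,\qquad\ell=(s_1-s_0)\exp\int_{s_0}^{s_1}\Big(\frac\nu{\sqrt{V(s)}}-\frac1{s-s_0}\Big)ds.$$

**Theorem 5.1.** *Under these assumptions, for every $j\ge0$,*

$$\lambda_{2j+1}^\varepsilon-\lambda_{2j}^\varepsilon=\frac{2^{j+2}\,\nu}{j!\,\sqrt{\pi\varepsilon}}\left(\frac{\nu\ell^2}{\sqrt\varepsilon}\right)^{j+\frac12}e^{-\mathcal S/\sqrt\varepsilon}\,(1+o(1)).$$

*For small $\varepsilon$, the eigenfunction $v_{2j}$ is even and $v_{2j+1}$ is odd with respect to $s=L/2$.*

The gap is far smaller than the error in Theorem 3.1 ii). We use Proposition 3.4 instead, because its bounds are relative to the local size of the eigenfunction. For an eigenfunction $v=wu_0+z$ with $F_\mu(v,\cdot)=0$, set

$$\mathcal E=h(\mu-m/\varepsilon),\qquad\Pi=h(P-C_2\tau w),\qquad Y=|w|+|\Pi|.$$

**Lemma 5.2.** *If $\mathcal E$ is bounded, then $Y>0$ everywhere and*

$$hw'=\Pi+O(h^2\alpha Y),\qquad h\Pi'=(V-h\mathcal E)w+O(h^2\alpha Y). \tag{5.2}$$

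*Here $\alpha=1+e_z/Y$, and $\int_I\alpha\le C(|I|+\varepsilon)$ for every interval $I\subset[0,L]$.*

*Proof.* Insert $v=wu_0+z$ into the definition of $P$ and into (3.8). Since $|\mu|\le C/\varepsilon$, we find

$$\begin{aligned}P&=w'+C_2\tau w+O\big(\varepsilon(|w'|+|w|+e_z)\big),\\P'&=C_2\tau w'+(\varphi/\varepsilon-\mu)w+O\big(\varepsilon|w'|+|w|+e_z\big).\end{aligned}$$

As $\tau'$ is bounded, these relations give (5.2).

Next, $\varepsilon|X|\le CY$, so (3.9) shows that $Y>0$. It also shows that, for $|I|\le\varepsilon$ and $s_*\in\bar I$,

$$\|e_z\|_{L^2(I)}\le C\varepsilon^{1/2}Y(s_*),\qquad\|e_v\|_{L^2(I)}\le C\varepsilon^{-1/2}Y(s_*). \tag{5.3}$$

Choosing $s_*$ to minimize $Y$ on $\bar I$ gives $\int_Ie_z/Y\le C\varepsilon$. Longer intervals are handled by subdivision. □

**Proof of Theorem 5.1.**

**Step 1.** *(Parity.)* By (5.1), $F_\mu$ is invariant under $s\mapsto L-s$. The eigenvalues considered are simple, so $v_{2j}$ and $v_{2j+1}$ are each even or odd. Normalize them in $L^2((0,s_1)\times\omega,\beta)$.

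By Lemma 4.3 with $I=[0,s_1]$, we can choose their signs so that both satisfy

$$h^{1/4}w(s_0+\sqrt h\,t)\to\psi_j(t),\qquad\mathcal E=(2j+1)\nu+O(h^{1/5}). \tag{5.4}$$

Their scalar product on the left half therefore tends to $1$. They are orthogonal on $Q$, so their parities differ. Call the even one $v_+$ and the odd one $v_-$, and label all associated quantities in the same way. Then $\Pi_+(s_1)=0$ and $w_-(s_1)=0$.

**Step 2.** *(Decay through the barrier.)* Let $v$ be either of $v_\pm$. Fix a large $T$ and put

$$s_T=s_0+T\sqrt h,\qquad x=s-s_0,\qquad p=\sqrt{V-h\mathcal E}.$$

On $[s_T,s_1]$ we have $cx\le p\le Cx$ and $|p'|\le C$, with constants independent of $T$. Below, $o(1)$ refers to $h\to0$ with $T$ fixed. Define

$$U=\tfrac12\sqrt p\,(w-\Pi/p),\qquad W=\tfrac12\sqrt p\,(w+\Pi/p).$$

By (5.2), up to errors $O\big(h\alpha(|U|+|W|)/x\big)$,

$$U'=-\frac phU+\frac{p'}{2p}W,\qquad W'=\frac phW+\frac{p'}{2p}U. \tag{5.5}$$

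The ratio $R=W/U$ equals $\pm1$ at $s_1$. As long as $|R|\le2$, it satisfies

$$R'=\frac{2p}hR+O\Big(\frac{1+h\alpha}x\Big).$$

Integrate backwards from $s_1$ and use the bound on $\int_I\alpha$. This gives

$$|R(s)|\le e^{-2cx(s_1-s)/h}+\frac Cx\int_s^{s_1}e^{-2cx(s'-s)/h}(1+h\alpha)\,ds'\le e^{-2cx(s_1-s)/h}+\frac{Ch}{x^2}.$$

We have $h/x^2\le T^{-2}$, and $(U,W)$ never vanishes. Hence, for large $T$, the bound $|R|\le2$ persists on all of $[s_T,s_1]$. Moreover,

$$|R(s_T)|+\int_{s_T}^{s_1}\frac{|R|}x\le\frac C{T^2}+o(1),\qquad\int_{s_T}^{s_1}\frac{h\alpha}x\le Ch|\log h|.$$

Since $U(1+R)=\sqrt p\,w$, the first equation in (5.5) yields

$$U(s_1)=\sqrt{p(s_T)}\;w(s_T)\exp\Big(-\frac1h\int_{s_T}^{s_1}p+O(T^{-2})+o(1)\Big). \tag{5.6}$$

We now evaluate each factor. From $p=\sqrt V-h\mathcal E/(2\sqrt V)+O(h^2/x^3)$ and (5.4),

$$\frac1h\int_{s_T}^{s_1}p=\frac{\mathcal S}{2h}-\frac{\nu T^2}2-\Big(j+\frac12\Big)\log\frac\ell{T\sqrt h}+O(T^{-2})+o(1).$$

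Also, up to factors $1+O(T^{-2})+o(1)$,

$$p(s_T)=\nu T\sqrt h,\qquad w(s_T)=h^{-1/4}\Big(\frac\nu\pi\Big)^{1/4}\Big(\frac{2^j}{j!}\Big)^{1/2}(\sqrt\nu\,T)^je^{-\nu T^2/2}.$$

Insert these in (5.6). The main term does not depend on $T$. Letting first $h\to0$ and then $T\to\infty$, we obtain $U_\pm(s_1)>0$ and

$$U_\pm(s_1)^2=\frac{2^j\nu}{j!\sqrt\pi}\Big(\frac{\nu\ell^2}h\Big)^{j+\frac12}e^{-\mathcal S/h}(1+o(1)). \tag{5.7}$$

**Step 3.** *(Green's formula.)* Let $\zeta$ equal $1$ on $[0,s_1-\varepsilon]$, vanish on $[s_1,L]$, and be affine on $I=[s_1-\varepsilon,s_1]$. Subtracting the identities $F_{\mu_+}(v_+,\zeta v_-)=0$ and $F_{\mu_-}(v_-,\zeta v_+)=0$ gives

$$(\mu_--\mu_+)\int_Q\zeta\beta v_+v_-=\frac1\varepsilon\int_I\int_\omega\frac{v_-\mathcal Dv_+-v_+\mathcal Dv_-}\beta. \tag{5.8}$$

The integral on the left tends to $1$. On the right, write the undifferentiated factors as $v_\pm=w_\pm u_0+z_\pm$. By (5.3), the terms containing these $z_\pm$ contribute $O(Y_+(s_1)Y_-(s_1))$. What remains is the mean value over $I$ of

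$$w_-P_+-w_+P_-=h^{-1}(w_-\Pi_+-w_+\Pi_-).$$

By (5.2) and Gronwall's lemma, $(w_\pm,\Pi_\pm)$ varies on $I$ by $O(hY_\pm(s_1))$. The right side of (5.8) is therefore

$$-h^{-1}w_+(s_1)\Pi_-(s_1)+O\big(Y_+(s_1)Y_-(s_1)\big).$$

At $s_1$ we have $w_+=2U_+/\sqrt{p_+}$, $\Pi_-=-2\sqrt{p_-}\,U_-$, $Y_\pm\le CU_\pm$ and $p_-/p_+\to1$. Hence

$$\mu_--\mu_+=\frac4h\,U_+(s_1)U_-(s_1)\,(1+o(1))>0.$$

Together with (5.7), this proves both assertions. □

## 6. Appendix

The first lemma is the classical harmonic approximation. We recall the argument of [16].

**Lemma 6.1.** *Let $0\le V\in C^2([0,L])$ vanish at exactly $k$ points, all interior and all with $V''=2\nu^2>0$. The eigenvalue of index $j\geq 0$ of $-h^2\partial_s^2+V$ with Neumann conditions is*

$$h\big((2\lfloor j/k\rfloor+1)\nu+o(1)\big).$$

*If $V\in C^3$, the term $o(1)$ is $O(h^{1/5})$.*

*Proof.* Choose a partition $\sum_{i=0}^k\zeta_i^2=1$ with $|\zeta_i'|\le Ch^{-2/5}$. For $i\ge1$, let $\zeta_i$ equal $1$ within distance $h^{2/5}$ of the $i$-th zero and vanish beyond twice that distance. The energy of $w$ is the sum of the energies of the $\zeta_iw$, up to $O(h^{6/5})\|w\|^2$.

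On the support of $\zeta_0$ we have $V\ge ch^{4/5}\gg h$. On the other supports, $V$ equals its quadratic Taylor polynomial up to a factor $1+o(1)$, which is $1+O(h^{2/5})$ if $V\in C^3$. Min-max comparison with $k$ harmonic oscillators gives the lower bound. Their eigenfunctions, multiplied by the $\zeta_i$, give the upper bound. □

**Lemma 6.2.** *Let $A$ be self-adjoint with compact resolvent and form $F$. Suppose that $A+M>0$ and $\mu+M>0$. If $\|v\|=1$ and*

$$|F(v,\tilde v)-\mu(v,\tilde v)|\le\eta\,(F[\tilde v]+M\|\tilde v\|^2)^{1/2}$$

*for all $\tilde v$ in the form domain, then $\operatorname{dist}(\mu,\operatorname{spec}A)\le\eta^2+\eta\sqrt{\mu+M}$.*

*Proof.* Let $c_i$ be the coordinates of $v$ in an orthonormal eigenbasis, with eigenvalues $x_i$. The hypothesis says that $\sum c_i^2(x_i-\mu)^2/(x_i+M)\le\eta^2$. So for some $i$ we have $(x_i-\mu)^2\le\eta^2(|x_i-\mu|+\mu+M)$, which gives the bound. □
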